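\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\tet}{\theta}
\newcommand{\ch}{\mathbf{1}}

\begin{document}

\title{On interpolation by distal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ga$ be a countable group whose points are separated by distal
functions, for example $\Z$ or any countable abelian or residually finite
group. We show that every bounded function on a set $S\subset\Ga$ extends
to a distal function on $\Ga$ if and only if there is no infinite IP-set
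each of whose finite subsets has a translate inside $S$. It follows that
the union of two distal interpolation sets is again one. The corresponding
description for an arbitrary countable group is obtained by passing to a
quotient. Next let $\Ga=\Z$. Our second result is that for every countable
ordinal $\eta$ there is a distal interpolation set for which the distal
systems of Furstenberg order at most $\eta$ do not suffice.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with an interpolation problem for the algebra $\Dcal$ of
distal functions on a countable group $\Ga$. (A function on $\Ga$ is
\emph{distal} if it has the form $g\mapsto F(gx)$, where $x$ is a point of
a distal $\Ga$-flow $X$ and $F\in C(X)$. A set $S\subset\Ga$ is an
\emph{interpolation set} for a class of functions if every bounded function
on $S$ is the restriction of a member of the class.) The problem is to
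identify the interpolation sets for $\Dcal$, and in particular to decide
whether the union of two such sets is again an interpolation set.

For almost periodic functions on $\Z$ the interpolation sets are the
classical $I_0$-sets, see \cite{GH}. They are not closed under unions, as
the sets $\{2^n\}$ and $\{2^n+n\}$ show. The dynamical theory begins with
Glasner and Weiss \cite{GW2}, who proved that the interpolation sets for the
algebra generated by the minimal functions are the sets which are not
piecewise syndetic. This was extended to countable groups in \cite{GTWZ}.
Le \cite{L} studied the problem for nilsequences. Koutsogiannis, Le,
Moreira, Pavlov and Richter \cite{KLMPR} found combinatorial
characterizations for minimal, mixing, strictly ergodic and zero entropy
systems. The distal case is left open there, and I know of no later answer,
even for $\Ga=\Z$.

Earlier work points in two directions. Skew products can be made to behave
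in a prescribed way along sequences with growing gaps, see Pavlov \cite{P}.
On the other hand, a distal point returns close to itself along every IP-set
\cite{F2}, and this obstructs interpolation. Host, Kra and Maass \cite{HKM}
asked whether every set of pointwise recurrence for distal systems contains
an IP-set. It was shown in \cite{KLMPR} that the answer is negative.

Theorem \ref{main} solves the interpolation problem: the only obstruction
is an IP-set whose finite parts appear in $S$ after translation. The sets
free of this obstruction are the \emph{scattered} sets of Banakh, Protasov
and Slobodianiuk \cite{BPS}. The theorem gives the union property, and it
shows that the question of Host, Kra and Maass has a positive answer once
such translations are allowed. Theorem \ref{order} shows that no countable
part of the Furstenberg tower can replace $\Dcal$.

The method comes from Glasner's computation of the topological center of the
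universal distal group of $\Z$ \cite{G}, which rests in turn on the skew
products of Glasner and Weiss \cite{GW1}. The key lemma of \cite{G} produces
a circle valued function with an arbitrarily small coboundary and with
prescribed values at four points, lying on two different orbits. Here the
values are prescribed on infinite sets, and the base of the skew product is
the universal distal flow. As this flow absorbs its own circle extensions,
the construction can be repeated as often as necessary.

Background on distal functions can be found in \cite{BJM}, and on the
semigroup $\beta\Ga$ in \cite{HS}.

\section{On the interpolation sets for $\Dcal$}

Let $\Ga$ be a countably infinite group with identity $e$. We regard
$\beta\Ga$ as the space of ultrafilters on $\Ga$, with the product
$$
A\in pq\iff\{g\in\Ga: g^{-1}A\in q\}\in p.
$$
The remainder $\Ga^*=\beta\Ga\setminus\Ga$ is a closed left ideal, and every
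nonempty closed subsemigroup of $\beta\Ga$ contains an idempotent. For a
point $x$ of a flow put $px=\lim_{g\to p}gx$. Then $(pq)x=p(qx)$, and
$\beta\Ga x$ is the orbit closure of $x$. The point $x$ is \emph{recurrent}
if $px=x$ for some $p\in\Ga^*$. If $u$ is an idempotent then $x$ and $ux$
are proximal, so in a distal flow $ux=x$.

We use the following standard facts \cite{BJM}. The distal functions form a
unital $C^*$-subalgebra $\Dcal$ of $\ell^\infty(\Ga)$, invariant under left
and right translations. Its Gelfand space $D$ is a distal flow and a group.
The canonical map $\del:\beta\Ga\to D$ is a continuous surjective
homomorphism, and $h\in\Ga$ acts on $D$ as left multiplication by $\del(h)$.
Thus $\Dcal$ separates the points of $\Ga$ iff $\del$ is injective on $\Ga$.
This holds whenever $\Ga$ embeds in a compact group. The remaining groups
are treated in Remark \ref{general}.

Given a sequence $k_1,k_2,\dots$ of distinct elements of $\Ga$, write
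$$
P_n=\{e\}\cup\{k_{i_1}k_{i_2}\cdots k_{i_r}: 1\le i_1<i_2<\dots<i_r\le n\}.
$$
A set $S\subset\Ga$ is \emph{scattered} if there is no such sequence for
which every $P_n$ has a translate $P_nb$ contained in $S$. Finally, let
$\Ga$ act on $\{0,1\}^\Ga$ by $(gx)(g')=x(g'g)$, and let $X_S$ be the orbit
closure of $\ch_S$. Note that $(p\ch_S)(e)=1$ iff $S\in p$.

\begin{thm}\label{main}
Let $\Ga$ be a countably infinite group whose points are separated by
$\Dcal$. For $S\subset\Ga$ the following are equivalent.
\begin{enumerate}
\item $S$ is an interpolation set for $\Dcal$.
\item $S$ is scattered.
\item $S\notin uq$ for every idempotent $u\in\Ga^*$ and every
$q\in\beta\Ga$.
\item $X_S$ has no recurrent point other than the zero function.
\end{enumerate}
\end{thm}

The equivalence of the last three conditions is close to the results of
\cite{BPS} and is not claimed as new. The substance of the theorem is the
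implication (4) $\Rightarrow$ (1). From now on ``interpolation set'' refers
to $\Dcal$.

\begin{proof}
(1) $\Rightarrow$ (2). Suppose that the sequence $(k_i)$ shows $S$ not to be
scattered, and put $B_n=\{b:P_nb\subset S\}$. If $b\in B_m$ and $n<j\le m$,
then $k_jb\in B_n$. Hence every $B_n$ is infinite, and we can choose
$b_n\in B_n$ recursively so that the finite sets $P_nb_n$ are pairwise
disjoint. Let $q$ be a cluster point of $(b_n)$ in $\beta\Ga$.

For each $m$ take the closure of the set of nonempty increasing products of
the $k_i$ with $i\ge m$. These closures intersect in a closed subsemigroup
of $\beta\Ga$ \cite[Lemma 5.11]{HS}, which meets $\Ga^*$. So there is an
idempotent $u\in\Ga^*$ containing the set $P=\bigcup_nP_n\setminus\{e\}$.

Suppose that a distal function $g\mapsto F(gx)$ equals $1$ on
$\{b_1,b_2,\dots\}$ and $0$ on the rest of $S$. Then $F(qx)=1$. For $g\in P$
and all large $n$ we have $gb_n\in P_nb_n\setminus\{b_n\}$, so that
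$F(gqx)=0$. Letting $g\to u$ we get $F(uqx)=0$. This contradicts $uqx=qx$.

(2) $\Rightarrow$ (3). Suppose that $S\in uq$, so that
$E=\{g:g^{-1}S\in q\}$ belongs to $u$. By the Galvin--Glazer theorem
\cite[Theorem 5.8]{HS}, $E$ contains all nonempty increasing products of
some sequence $(k_i)$. Its terms can be taken distinct, as $u$ is
nonprincipal. In particular $P_nk_{n+1}\subset E$, so the finitely many sets
$g^{-1}S$, $g\in P_nk_{n+1}$, have a common point $b$. Then
$P_n(k_{n+1}b)\subset S$, and $S$ is not scattered.

(3) $\Rightarrow$ (4). Let $x\in X_S$ be recurrent and nonzero. Translates
of recurrent points are recurrent, so we may assume that $x(e)=1$. Write
$x=q\ch_S$ and choose an idempotent $u$ in the closed semigroup
$\{p\in\Ga^*:px=x\}$. Then $(uq\ch_S)(e)=1$, that is, $S\in uq$.

\medskip

We turn to (4) $\Rightarrow$ (1), which requires four lemmas. For
$T\subset\Ga$ let $\overline T$ be its closure in $\beta\Ga$.

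\begin{lem}\label{criterion}
The following conditions on $T\subset\Ga$ are equivalent.
\begin{enumerate}
\item[(a)] $T$ is an interpolation set.
\item[(b)] For every $A\subset T$ some distal function equals $-1$ on $A$
and $1$ on $T\setminus A$.
\item[(c)] $\del$ is injective on $\overline T$.
\end{enumerate}
When they hold, every function $T\to[0,1]$ extends to a distal function
$\Ga\to[0,1]$.
\end{lem}

\begin{proof}
Clearly (a) implies (b). Two distinct ultrafilters in $\overline T$ disagree
on some $A\subset T$, so (b) implies (c). Under (c) the map $\del$ is a
homeomorphism of $\overline T$ onto a closed subset of $D$. A bounded
function on $T$ extends continuously to $\overline T$, and Tietze's theorem
on $D$ gives both (a) and the last assertion.
\end{proof}

\begin{lem}\label{skew}
Let $\Phi:\Ga\to\R$ be a function, possibly unbounded, such that
$g\mapsto\Phi(hg)-\Phi(g)$ is in $\Dcal$ for every $h\in\Ga$. Then
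$f=\exp(2\pi i\Phi)$ is in $\Dcal$.
\end{lem}

\begin{proof}
Let $K=\{z\in\C:|z|=1\}$. For each $h$ there is a continuous map
$c(h,\cdot):D\to K$ with $c(h,\del(g))=f(hg)/f(g)$ for all $g\in\Ga$. The
identity $c(h'h,y)=c(h',hy)c(h,y)$ holds on the dense set $\del(\Ga)$, hence
on $D$. Therefore
$$
h(y,z)=(hy,\,c(h,y)z)
$$
defines a flow on $D\times K$. Two proximal points of this flow have the
same first coordinate, since $D$ is distal. The distance between their
second coordinates is then constant along the orbit, so the points are
equal. Thus the flow is distal. The element $g$ carries $(\del(e),f(e))$ to
$(\del(g),f(g))$, whence $f\in\Dcal$.
\end{proof}

Enumerate $\Ga$, give its $i$-th element and the inverse of that element the
weight $i$, and let $|g|$ be the least total weight of a word representing
$g$. This is an integer valued length function with finite balls. The
formula $d(g,g')=|g'g^{-1}|$ defines a metric on $\Ga$, with $d(g,hg)=|h|$.
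For $A\subset\Ga$ put
$$
A^{[L]}=\{g: d(g,a)\le L\ \text{for some}\ a\in A\}.
$$
Call $A$ \emph{robust} if $A^{[L]}$ is an interpolation set for every
$L\ge0$. The empty set is robust. If $A$ is robust, then so is every subset
of every $A^{[L]}$.

The next lemma contains the construction of the cocycle.

\begin{lem}\label{cocycle}
Let $T\subset\Ga$, and for $k\ge0$ put
$$
T_k=\{t\in T:\ 0<d(t,t')<2^k\ \text{for some}\ t'\in T\}.
$$
If every $T_k$ is robust, then $T$ is an interpolation set.
\end{lem}

\begin{proof}
We may assume that $T$ has at least two points. Then
$\emptyset=T_0\subset T_1\subset\cdots$ and $\bigcup_kT_k=T$. Fix
$A\subset T$ and let $\varphi=\frac12\ch_A$. We construct distal functions
$\tet_k:\Ga\to[0,1]$, $k\ge0$, such that
\begin{enumerate}
\item[(i)] $\tet_k=0$ on $T_k$,
\item[(ii)] $\tet_0+\dots+\tet_k\equiv\varphi\pmod1$ on $T_{k+1}$,
\item[(iii)] $|\tet_k(hg)-\tet_k(g)|\le2^{-k}|h|$ for all $g,h\in\Ga$.
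\end{enumerate}

Suppose that $\tet_0,\dots,\tet_{k-1}$ have been chosen. For $t\in T_{k+1}$
let $a(t)\in[0,1)$ be the fractional part of
$\varphi(t)-\sum_{i<k}\tet_i(t)$. By (ii) at the preceding step, $a$
vanishes on $T_k$. Since $T_{k+1}$ is robust, there is a distal function
$v:\Ga\to[0,1]$ which equals $a$ on $T_{k+1}$ and vanishes on
$(T_{k+1})^{[2^k]}\setminus T_{k+1}$. Define
\begin{equation}\label{theta}
\tet_k(g)=\sup_{h\in\Ga}\bigl(v(hg)-2^{-k}|h|\bigr)
=\sup_{g'\in\Ga}\bigl(v(g')-2^{-k}d(g,g')\bigr).
\end{equation}
The second expression and the triangle inequality give (iii). In the first
expression, the terms with $|h|\ge2^k$ are nonpositive, while the term with
$h=e$ is nonnegative. So $\tet_k$ is the maximum of finitely many real
distal functions. It is therefore distal, and its values lie in $[0,1]$.

Now let $t\in T_{k+1}$ and $0<|h|<2^k$. If $ht\notin T_{k+1}$, then
$v(ht)=0$ by the choice of $v$. If $ht\in T_{k+1}$, then the presence of $t$
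shows that $ht\in T_k$, and again $v(ht)=a(ht)=0$. Hence
$\tet_k(t)=v(t)=a(t)$. This gives (i) and (ii) and completes the
construction.

Put $\Phi=\sum_{k\ge0}\tet_k$. At a point $t\in T$ the sum is finite by (i),
and $\Phi(t)\equiv\varphi(t)\pmod 1$ by (ii). By (iii), for each $h$ the
series
$$
\sum_{k\ge0}\bigl(\tet_k(hg)-\tet_k(g)\bigr)
$$
converges uniformly in $g$. Consequently $\Phi$ is finite everywhere, and
$g\mapsto\Phi(hg)-\Phi(g)$ is distal. By Lemma \ref{skew} the function
$\exp(2\pi i\Phi)$ is distal. It equals $-1$ on $A$ and $1$ on
$T\setminus A$, so Lemma \ref{criterion} applies.
\end{proof}

For $S\subset\Ga$ and integers $0\le r<R$ write
$$
S(r,R)=\{s\in S:\ r<d(s,s')\le R\ \text{for some}\ s'\in S\}.
$$

\begin{lem}\label{step}
Let $S\subset\Ga$ and $r\ge0$. If $S(r,R)$ is robust for every $R>r$, then
$S$ is robust.
\end{lem}

\begin{proof}
Fix $L\ge0$, and let $p,q$ be points in the closure of $S^{[L]}$ with
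$\del(p)=\del(q)=y$. By Lemma \ref{criterion} it is enough to show that
$p=q$.

Since $D$ is a group and $\del$ is injective on $\Ga$, we have $hy\ne y$ for
all $h\ne e$. Choose an open neighborhood $U$ of $y$ such that
$hU\cap U=\emptyset$ whenever $0<|h|\le r+2L$. The set
$$
T=\{g\in S^{[L]}:\del(g)\in U\}
$$
belongs to both $p$ and $q$, and any two distinct points of $T$ are more
than $r+2L$ apart.

Let $t\in T_k$, and take $t'\in T$ with $0<d(t,t')<2^k$. Choose $s,s'\in S$
within distance $L$ of $t$ and $t'$ respectively. Then
$r<d(s,s')<2^k+2L$. This shows that
$$
T_k\subset S(r,\,r+2^k+2L)^{[L]},
$$
so every $T_k$ is robust. By Lemma \ref{cocycle}, $T$ is an interpolation
set. Thus $\del$ is injective on $\overline T$, and $p=q$.
\end{proof}

We can now prove (4) $\Rightarrow$ (1). Suppose that $S$ is not an
interpolation set, so in particular it is not robust. Put $S_0=S$ and
$r_0=0$. Repeated use of Lemma \ref{step} yields integers
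$r_0<r_1<r_2<\cdots$ such that none of the sets
$$
S_{j+1}=S_j(r_j,r_{j+1}),\qquad j\ge0,
$$
is robust. In particular none of them is empty. Let $Z_j\subset X_S$ be the
closure of $\{s\ch_S:s\in S_j\}$, and let $Z=\bigcap_jZ_j$. The sets $Z_j$
decrease, so $Z$ is compact and nonempty. Every $x\in Z$ satisfies $x(e)=1$.

For each $s\in S_{j+1}$ there is an $h$ with $r_j<|h|\le r_{j+1}$ and
$hs\in S_j$. Only finitely many $h$ have length in this range, so on taking
closures we get
$$
Z_{j+1}\subset\bigcup_{r_j<|h|\le r_{j+1}}h^{-1}Z_j.
$$
Given $x\in Z$, we can therefore choose $h_j$ with $|h_j|>r_j$ and
$h_jx\in Z_j$. A cluster point $p$ of $(h_j)$ lies in $\Ga^*$, and $px$ lies
in every $Z_j$. We have shown:
\begin{equation}\label{return}
\text{for every $x\in Z$ there is $p\in\Ga^*$ with $px\in Z$.}
\end{equation}

By Zorn's lemma and the compactness of $Z$, there is a closed invariant set
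$Y\subset X_S$ which is minimal among those meeting $Z$. Take
$x\in Y\cap Z$ and let $p$ be as in (\ref{return}). The orbit closure of
$px$ is contained in $Y$ and meets $Z$, so it equals $Y$. Hence $x=qpx$ for
some $q\in\beta\Ga$. As $qp\in\Ga^*$ and $x(e)=1$, the point $x$ is
recurrent and nonzero. Thus (4) fails, and Theorem \ref{main} is proved.
\end{proof}

A set $R\subset\Ga\setminus\{e\}$ is a \emph{set of pointwise recurrence for
distal flows} if $x$ lies in the closure of $Rx$ for every point $x$ of
every distal flow.

\begin{cor}\label{union}
Let $\Ga$ be as in Theorem \ref{main}.
\begin{enumerate}
\item A finite union of interpolation sets is an interpolation set.
\item If $R$ is a set of pointwise recurrence for distal flows, then there
is a sequence $(k_i)$ of distinct elements such that $R$ contains a
translate $P_nb$ of every $P_n$.
\end{enumerate}
\end{cor}

\begin{proof}
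An ultrafilter containing a finite union contains one of its terms, so
condition (3) of the theorem is preserved by finite unions. This proves
part 1. If $R$ were scattered, then $R\cup\{e\}$ would be an interpolation
set. A distal function $g\mapsto F(gx)$ equal to $1$ at $e$ and to $0$ on
$R$ would then show that $x$ is not in the closure of $Rx$.
\end{proof}

\begin{rem}\label{general}
Let $\Ga$ be an arbitrary countable group, and let $N$ be the kernel of
$\del:\Ga\to D$. Then $N$ acts trivially on every distal flow. So the distal
functions on $\Ga$ are exactly the lifts of those on $\Ga/N$, and the latter
separate points. It follows that \emph{$S\subset\Ga$ is an interpolation set
iff the quotient map is injective on $S$ and the image of $S$ is scattered
in $\Ga/N$}. (If $\Ga/N$ is finite, all its subsets are scattered and all
functions on it are distal.)
\end{rem}

\begin{rem}
Let $\Ga=\Z$. If the gaps of $S$ tend to infinity, the sets $T_k$ of Lemma
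\ref{cocycle}, with $T=S$, are finite. All the $\tet_k$ can then be taken
from one irrational rotation, and we recover the familiar picture of a
single skew product on the $2$-torus.

The theorem covers many further sets. After passing to a rapidly growing
subsequence of $(k_i)$, each $P_n$ is a parallelepiped with $2^n$ distinct
points. So every set which does not contain parallelepipeds of arbitrarily
large dimension is an interpolation set. By \cite{H} this includes all Sidon
sets and all $\Lambda(p)$-sets, $p>0$. In the other direction, a set
$\bigcup_n(P_n+b_n)$ is never an interpolation set, however fast the $b_n$
grow.
\end{rem}

\section{On the order of the interpolating system}

In this section $\Ga=\Z$, written additively. A system $(X,T)$ is a compact
metric space with a homeomorphism. A factor map $\rho:X\to Y$ is
\emph{equicontinuous} if for each $\ep>0$ there is an $\alpha>0$ such that
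any two points of one fiber at distance less than $\alpha$ stay within
distance $\ep$ under all powers of $T$. The system $X$ has \emph{order at
most $\eta$} if there is a tower of factors $(X_\xi)_{\xi\le\eta}$ in which
$X_0$ is a point, $X_\eta=X$, each $X_{\xi+1}\to X_\xi$ is equicontinuous,
and $X_\xi$ is the inverse limit of its predecessors for limit $\xi$. We do
not assume minimality. The same tower then serves for $(X,T^n)$, $n\ge1$.

Every distal function on $\Z$ comes from a minimal distal metric system,
namely its own orbit closure. By Furstenberg's structure theorem \cite{F1},
such a system has order at most $\eta$ for some countable $\eta$.

\begin{thm}\label{order}
For every countable ordinal $\eta$ there are disjoint sets $A,B\subset\Z$
such that $A\cup B$ is an interpolation set for $\Dcal$, while
$$
\overline{\{T^ax:a\in A\}}\cap\overline{\{T^bx:b\in B\}}\ne\emptyset
$$
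for every point $x$ of every system $(X,T)$ of order at most $\eta$. In
particular, no function coming from such a system equals $1$ on $A$ and $0$
on $B$.
\end{thm}

\begin{proof}
Finite unions of scattered sets are scattered, by Theorem \ref{main}. If $S$
is scattered, then so is $nS+t$ for $n\ge1$ and $t\in\Z$. Indeed, if
$nS+t$ contains a translate of every $P_m$, then all the $k_i$ are divisible
by $n$, and the sequence $(k_i/n)$ shows that $S$ is not scattered. We also
need one way of forming infinite unions.

\begin{lem}\label{glue}
If $S_0,S_1,\dots\subset\Z$ are scattered, then so is
$S=\bigcup_{j\ge0}2^j(2S_j+1)$.
\end{lem}

\begin{proof}
Put $W_j=2^j(2\Z+1)$. Each set $S\cap W_j=2^j(2S_j+1)$ is scattered.
Suppose that $S\in u+q$, where $u\in\Z^*$ is an idempotent and
$q\in\beta\Z$.

We may assume that $q$ contains some $W_j$. For otherwise $q$ contains
$2^j\Z$ for every $j$. Since $S\in u+(u+q)$ and $u$ is nonprincipal, there
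is an integer $g\ne0$ with $S\in g+u+q=u+(g+q)$. If $g\in W_j$, then
$W_j\in g+q$, and we replace $q$ by $g+q$.

The image of $u$ in the group $\Z/2^{j+1}\Z$ is an idempotent, so
$2^{j+1}\Z\in u$. Hence $W_j\in u+q$, and therefore $S\cap W_j\in u+q$. This
contradicts condition (3) of Theorem \ref{main} for $S\cap W_j$.
\end{proof}

We prove the following statement by induction on $\eta$. The case $m=2$,
together with Theorem \ref{main}, gives the theorem.

\medskip
\noindent
$(H_\eta)$ \emph{For every $m\ge1$ there are pairwise disjoint scattered
sets $S^1,\dots,S^m\subset\Z$ such that, for every point $x$ of every system
of order at most $\eta$, the closures of the $m$ sets $\{T^sx:s\in S^l\}$
have a common point.}
\medskip

For $\eta=0$ take $S^l=\{l\}$. Now let $\eta>0$ and fix $m$. If $\eta$ is a
successor, let $\eta_j$ be its predecessor for all $j\ge0$. If $\eta$ is a
limit, choose ordinals $\eta_j<\eta$ increasing to $\eta$. Let
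$S_j^1,\dots,S_j^{m+j}$ be the sets given by $(H_{\eta_j})$ for the number
$m+j$. Put $N_j=\binom{m+j}{m}$, and list the $m$-element subsets of
$\{1,\dots,m+j\}$ as
$$
I_{j,t}=\{i(j,t,1)<\dots<i(j,t,m)\},\qquad 0\le t<N_j.
$$
With $c_{j,t}=2^j(2t+1)$ and $n_j=2^{j+1}N_j$, define
\begin{equation}\label{sets}
S^l=\bigcup_{j\ge0}\ \bigcup_{0\le t<N_j}
\bigl(c_{j,t}+n_jS_j^{\,i(j,t,l)}\bigr),\qquad 1\le l\le m.
\end{equation}
The number $c_{j,t}+n_js=2^j\bigl(2(N_js+t)+1\bigr)$ determines $j$, $t$ and
$s$. So the sets $S^l$ are pairwise disjoint. By Lemma \ref{glue} and the
remarks preceding it, they are scattered.

Let $X$ have order at most $\eta$, with tower $(X_\xi)_{\xi\le\eta}$ and
factor maps $\rho_j:X\to X_{\eta_j}$. Fix $x\in X$ and $\ep>0$. We claim
that for all sufficiently large $j$ the following holds:
\begin{itemize}
\item[$(*)$] whenever $x_1,\dots,x_{m+j}$ lie in one fiber of $\rho_j$,
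there is a $t$ such that the points $x_i$, $i\in I_{j,t}$, stay pairwise
within distance $\ep$ under all powers of $T$.
\end{itemize}
If $\eta$ is a successor, take $\alpha$ from the definition of
equicontinuity, cover $X$ by finitely many sets of diameter less than
$\alpha$, and use the pigeonhole principle. If $\eta$ is a limit, the closed
relations $\{(z,z'):\rho_j(z)=\rho_j(z')\}$ decrease to the diagonal. So for
large $j$ all fibers of $\rho_j$ have diameter at most $\ep$. As $T$ maps
fibers to fibers, $(*)$ follows in this case too.

Fix $j$ satisfying $(*)$. Apply $(H_{\eta_j})$ to the system
$(X_{\eta_j},T^{n_j})$ and the point $\rho_j(x)$. We obtain a point
$y\in X_{\eta_j}$ which lies in the closure of
$\{T^{n_js}\rho_j(x):s\in S_j^i\}$ for every $i\le m+j$. By compactness
there are points
$$
x_i\in\overline{\{T^{n_js}x:s\in S_j^i\}}\quad\text{with}\quad
\rho_j(x_i)=y,\qquad 1\le i\le m+j.
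$$
Choose $t$ as in $(*)$. The $m$ points $T^{c_{j,t}}x_{i(j,t,l)}$ are
pairwise within distance $\ep$. By (\ref{sets}), the $l$-th of them lies in
the closure of $\{T^sx:s\in S^l\}$. Since $\ep$ is arbitrary and $X$ is
compact, these $m$ closures have a common point. This proves $(H_\eta)$, and
with it Theorem \ref{order}.
\end{proof}

Since $A\cup B$ is an interpolation set, some minimal distal metric system
does separate $A$ from $B$, and its order must exceed $\eta$. So the two
theorems also recover the fact, due to Beleznay and Foreman \cite{BF}, that
the orders of such systems are unbounded below $\omega_1$.

\end{document}
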